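\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title{The quadratic Chebyshev constant of the circle via a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given for the theorem of Ambrus, Ball and Erd\'elyi that
\[
\min_{|z|=1} \sum_{j=1}^n \frac{1}{|z-z_j|^2} \leq \frac{n^2}{4}
\]
whenever $|z_1| = \dots = |z_n| = 1$, with equality exactly for equally spaced
points. The bound is read off from the eigenvectors of one unitary matrix, and
the case of equality follows by counting the zeroes of a polynomial.
\end{abstract}

\maketitle

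\section{Introduction and results}

The max-min quantities known as Chebyshev constants go back to the work of
Fekete, P\'olya and Szeg\H o in potential theory; see \cite{ABE} for
references. We are concerned with the one that belongs to the unit circle
$T \subset \C$ and the inverse square of the distance.

\begin{defi}
The potential of the (not necessarily distinct) points $z_1, \dots, z_n \in T$
is
\[
S(z) = \sum_{j=1}^n \frac{1}{|z-z_j|^2}\,,
\]
with $S(z_j) = +\infty$. The Chebyshev constant $M_n^2(T)$ is the supremum of
$\min_T S$ over all choices of the $n$ points.
\end{defi}

The value of $M_n^2(T)$ was found by Ambrus \cite{A09}. Ambrus, Ball and
Erd\'elyi \cite{ABE} published two proofs. One analyses equioscillating
rational functions. The other is short, but it draws the constant from
Bernstein's inequality for entire functions of exponential type, and the
extremal sets from the case of equality in that inequality. Hardin, Kendall and
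Saff \cite{HKS} later treated all convex, non-increasing kernels, by moving the
points along the circle.

The problem is the planar case of the strong polarisation inequality: for unit
vectors $v_1, \dots, v_n \in \R^d$, some unit vector $v$ satisfies
$\sum \langle v_j, v \rangle^{-2} \leq n^2$. Mart\'inez and Ortega-Moreno
\cite{MO1} proved this in 2026, using the Euler--Jacobi theorem to evaluate a
weighted average over the local maxima of $\prod |\langle v_j, v \rangle|$.
Other derivations of their identity appear in \cite{OG, MO2, A26a}, and Ambrus
\cite{A26b} distilled from them an elementary proof by multi-affine
interpolation. The extremal systems were determined in \cite{MO2}, with the
help of theorems of Orlik and Terao and of Agranovsky.

Our aim is a simpler proof of the main result of \cite{ABE}, including the case
of equality.

\begin{theorem}
Let $n \geq 1$ and $z_1, \dots, z_n \in T$. Then
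\begin{equation}\label{main}
\min_{z \in T} \sum_{j=1}^n \frac{1}{|z-z_j|^2} \leq \frac{n^2}{4}\,.
\end{equation}
Equality holds precisely when $z_1, \dots, z_n$ are the $n$ distinct roots of
$z^n = c$ for some $c \in T$. In particular, $M_n^2(T) = n^2/4$.
\end{theorem}

We multiply the diagonal matrix with entries $z_j$ by the reflection that
reverses $(1, \dots, 1)$, and show that $S \leq n^2/4$ at one of the
eigenvalues of the product. No polynomial inequality and no variational or
limiting argument is involved. The averaging proofs, even when restricted to
the plane, have to locate the critical points, establish a summation formula
over them, and deal separately with coinciding points. Here the first step is
the choice of an orthonormal eigenbasis, the second is Parseval's identity, and
the third is not needed.

The closest earlier work is that of Mart\'inez and Ortega-Moreno. For distinct
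points, our use of Parseval's identity recovers the planar case of
\cite[Theorem~A]{MO1}, as explained after the proof. Our treatment of equality
is a one-variable counterpart of \cite[Proposition~3.1]{MO2}. The computation
of the eigenvectors is standard in the theory of rank-one unitary
perturbations, see \cite{Cl} and \cite[Section~4]{FR}, and critical points of
polynomials have often been studied as eigenvalues, see e.g.\ \cite{Pe}. What
appears to be new is only the deduction of the Theorem from this computation.

\section{Algebraic tools}

We equip $\C^n$ with the usual Hermitian inner product. The proof of
\eqref{main} needs two textbook facts. First, a unitary map of $\C^n$ has an
orthonormal basis of eigenvectors, and its eigenvalues lie on $T$. Second, for
an orthonormal basis $x^{(1)}, \dots, x^{(n)}$ and any $y \in \C^n$, we have
Parseval's identity $\sum_k |\langle x^{(k)}, y \rangle|^2 = \|y\|^2$.

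The rest of this section is used only for the case of equality. Write
\[
q(z) = \prod_{j=1}^n (z-z_j) = \sum_{m=0}^n a_m z^m
\]
and
\begin{equation}\label{r}
r(z) = (n-1)\, q'(z) - z\, q''(z) = \sum_{m=1}^{n-1} m(n-m)\, a_m z^{m-1}.
\end{equation}
The next identity is an algebraic form of the second derivative formulae used
in \cite[Section~4]{ABE} and \cite[Section~3]{MO2}.

\begin{lemma}\label{square}
If $z \in T$ and $q(z) \neq 0$, then
\[
\left| \frac{z\, q'(z)}{q(z)} \right|^2 - S(z) = \frac{z\, r(z)}{q(z)}\,.
\]
\end{lemma}

\begin{proof}
Put $u_j = z/(z-z_j)$. By the product rule,
\[
\sum_j u_j = \frac{z\, q'(z)}{q(z)}
\quad \textrm{and} \quad
\sum_{j \neq l} u_j u_l = \frac{z^2 q''(z)}{q(z)}\,,
\]
where the second sum runs over ordered pairs. Since $|z| = |z_j| = 1$, we have
$\bar u_j = z_j/(z_j - z) = 1 - u_j$ and $\sum |u_j|^2 = S(z)$. Hence the left
side in the lemma equals
\[
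\sum_{j \neq l} u_j \bar u_l
= (n-1) \sum_j u_j - \sum_{j \neq l} u_j u_l
= \frac{z\, r(z)}{q(z)}\,. \qedhere
\]
\end{proof}

\section{Spectral approach - Eigenvectors}

\begin{proof}[Proof of the Theorem]
Let $\one = (1, \dots, 1)$, and define two maps of $\C^n$ by
\[
Dx = (z_1 x_1, \dots, z_n x_n), \qquad
Rx = x - \frac{2}{n} \langle x, \one \rangle \one.
\]
Both are unitary, $R$ being the reflection in $\one^\perp$. So $RD$ has an
orthonormal eigenbasis $x^{(1)}, \dots, x^{(n)}$, with eigenvalues
$w_1, \dots, w_n \in T$. By Parseval's identity, the coordinate sums
$s_k = \langle x^{(k)}, \one \rangle$ satisfy
\begin{equation}\label{parseval}
|s_1|^2 + \dots + |s_n|^2 = n.
\end{equation}
As $R^{-1} = R$, the eigenvalue equation reads $D x^{(k)} = w_k R x^{(k)}$,
that is,
\[
(w_k - z_j)\, x^{(k)}_j = \frac{2}{n}\, s_k w_k \qquad (j = 1, \dots, n).
\]
Whenever $s_k \neq 0$, it follows that $w_k$ differs from every $z_j$, and
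\begin{equation}\label{vector}
x^{(k)} = \frac{2 s_k}{n}
\left( \frac{w_k}{w_k - z_1}, \dots, \frac{w_k}{w_k - z_n} \right).
\end{equation}
This vector has norm 1, so
\begin{equation}\label{value}
S(w_k) = \frac{n^2}{4 |s_k|^2}\,.
\end{equation}
By \eqref{parseval}, $|s_k| \geq 1$ for some $k$, and \eqref{main} is proved.

Assume next that $\min_T S = n^2/4$. By \eqref{value}, no $|s_k|$ exceeds 1,
so \eqref{parseval} forces $|s_k| = 1$ for all $k$. Thus \eqref{vector} holds
and $S(w_k) = n^2/4$ for all $k$. The $w_k$ are distinct, since by
\eqref{vector} a repeated eigenvalue would give two parallel basis vectors.
Adding the coordinates in \eqref{vector} and dividing by $s_k$, we find
\begin{equation}\label{critical}
\frac{w_k\, q'(w_k)}{q(w_k)} = \frac n2\,.
\end{equation}
Lemma~\ref{square} now gives $r(w_k) = 0$ for $k = 1, \dots, n$. Having degree
less than $n$, the polynomial $r$ vanishes identically. By \eqref{r},
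$a_1 = \dots = a_{n-1} = 0$, so $q(z) = z^n - c$, where $c = z_1^n \in T$.

Conversely, let $q(z) = z^n - c$ with $c \in T$. Then $r \equiv 0$, and at
every point of $T$ other than the $z_j$, Lemma~\ref{square} gives
\[
S(z) = \frac{n^2}{|z^n - c|^2} \geq \frac{n^2}{4}\,.
\]
Hence equality holds in \eqref{main}.
\end{proof}

We close by making the link with \cite{MO1} explicit; nothing above depends on
it. Suppose that the $z_j$ are distinct. Then no $s_k$ vanishes, for otherwise
the eigenvalue equation would leave $x^{(k)}$ with exactly one non-zero
coordinate, although its coordinates sum to 0. Therefore the $w_k$ are
distinct and satisfy \eqref{critical}, which identifies them as the $n$ points
of local maximum of $|q|$ on $T$. Substituting \eqref{value} into
\eqref{parseval} gives
\[
\sum_{k=1}^n \frac{1}{S(w_k)} = \frac 4n\,,
\]
so the harmonic mean of the potential over these points is always $n^2/4$. This
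is the case $d = 2$ of \cite[Theorem~A]{MO1}, whose determinant weights are
proportional to $1/S(w_k)$ in the plane.

\end{document}
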